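# A short proof that $\mathrm{Hilb}^{(n,2)}(S)$ has rational singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramkumar and Sammartano proved that the nested Hilbert scheme $\mathrm{Hilb}^{(n,2)}(S)$ of a smooth connected surface in characteristic $0$ is irreducible of dimension $2n$, is nonsingular in codimension $3$, and has rational singularities. We give a short proof of this theorem. Up to smooth morphisms, $\mathrm{Hilb}^{(n,2)}(S)$ is a scheme of matrix pencils whose maximal minors share a quadratic factor. Dividing one column of the pencil by a linear factor reduces the problem to the generic determinantal variety. The only cohomology to be computed is that of line bundles on projective space.

## 1. Introduction

Let $S$ be a smooth connected surface. By Fogarty's theorem [Fo68], the Hilbert scheme of points $\mathrm{Hilb}^n(S)$ is smooth and irreducible of dimension $2n$. The nested Hilbert scheme $\mathrm{Hilb}^{(n_1,n_2)}(S)$, whose points are the pairs $Z_1\supseteq Z_2$ of subschemes of lengths $n_1>n_2>0$, is smooth only for $n_1=n_2+1$ [Ch98]. Among the singular cases, $\mathrm{Hilb}^{(n,1)}(S)$ is normal and Cohen–Macaulay [Fo73] and has rational singularities [So16]. The next case was settled by Ramkumar and Sammartano, and the purpose of this paper is to give a simpler proof of their result.

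**Theorem 1.1** ([RS24, Theorem 1.1]). *Let $S$ be a smooth connected surface over a field $\Bbbk$ of characteristic $0$, and let $n\ge2$. Then $\mathrm{Hilb}^{(n,2)}(S)$ is irreducible of dimension $2n$, is nonsingular in codimension $3$, and has rational singularities. In particular, it is normal and Cohen–Macaulay.*

To our knowledge, the only earlier proof is the original one. It obtains irreducibility by a case analysis of deformations, and the bound on the singular locus from Briançon's dimension estimates. For rationality, it degenerates to a special pair and studies one fiber over $\mathrm{Hilb}^2(\mathbb A^2)$. The reduced fiber is treated by the Kempf–Lascoux–Weyman technique and Bott's theorem. Reducedness of the fiber is proved by matching its degree with the number of facets of a simplicial complex. A flatness argument then leads back to the total space.

We need none of these steps. Consider the scheme
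$$
\mathfrak W_r=\big\{(A,B,f)\;:\; f \text{ divides every maximal minor of } A+tB\big\},
$$
where $A,B$ are $(r+1)\times r$ matrices and $f$ is a monic quadratic polynomial in $t$. We show that these schemes model all the singularities of $\mathrm{Hilb}^{(n,2)}(S)$, and we deduce Theorem 1.1 from the following statement.

**Theorem 1.2.** *For every $r\geq 2$, the scheme $\mathfrak W_r$ is integral of dimension $2r(r+1)-2$, is nonsingular in codimension $3$, and has rational singularities.*

The idea is as follows. Mark a root of $f$ and translate it to $0$, so that $f=t(t-s)$, and choose a nonzero vector $v\in\ker A$. In a basis starting with $v$, the first column of $A+tB$ is divisible by $t$. Divide that column by $t$ and set $t=s$. The result is a *generic* matrix, and its maximal minors are exactly the remaining equations. Its Hilbert–Burch complex allows us to forget $v$ again. Since the computation keeps track of the actual equations, it gives reducedness and rationality at the same time.

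Several ingredients come from earlier work. The description of deformations by Hilbert–Burch matrices goes back to Schaps [Sc77] and is also used in [RS24]. The variety of matrices studied there is the slice of $\mathfrak W_r$ where $f=t^2$ and $B$ is an identity matrix with a zero row added. The whole fiber over $t^2$ is the first jet scheme of a determinantal variety; see [KS05]. The incidence variety $\{Av=0\}$ and its Koszul complex belong to Kempf's method [We03], and Song [So16] uses this incidence variety for $\mathrm{Hilb}^{(n,1)}(S)$. Dividing a column is an elementary transformation, a standard tool for nested Hilbert schemes [ES98, RT22]. Marking a point and descending by Boutot's theorem appears in [Cho25]. Our contribution is the model $\mathfrak W_r$ for the total space, together with the computation in Lemma 4.3 and the use we make of it.

### 1.1. Organization

Section 2 lists the classical results we use. In Section 3 we compare $\mathrm{Hilb}^{(n,2)}(S)$ with $\mathfrak W_r$. Section 4, which is independent of Section 3, proves Theorem 1.2. We prove Theorem 1.1 in Section 5, and close with a corollary and a question in Section 6.

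### 1.2. Notation

As in [RS24], the field $\Bbbk$ is algebraically closed and $S$ is quasi-projective; see Remark 5.1 for other fields. Schemes are separated and of finite type over $\Bbbk$, and $\operatorname{char}\Bbbk=0$.

We write $\mathbb M$ for the affine space of $(r+1)\times r$ matrices, where $r\geq2$. For such a matrix $M$ over any ring, $\Delta_i(M)$ is the minor obtained by deleting row $i$, and $I_r(M)$ is the ideal generated by these minors. We identify $\mathbb A^2$ with the space of monic quadratic polynomials $f$. The subscheme $\mathfrak W=\mathfrak W_r\subseteq\mathbb M^2\times\mathbb A^2$ is defined by the coefficients of the remainders of the $\Delta_i(A+tB)$ modulo $f$.

## 2. Preliminaries

In this section we recall the standard facts needed later. A reduced scheme $X$ has **rational singularities** if $R\pi_*\mathcal O_{X'}=\mathcal O_X$ for one, equivalently every, resolution of singularities $\pi:X'\to X$. Such a scheme is normal and Cohen–Macaulay [KM98, Theorem 5.10].

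**Lemma 2.1.** *Let $g:X'\to X$ be a morphism.*

1. *If $g$ is smooth and $X$ has rational singularities, then so does $X'$.*
2. *If $g$ is flat and surjective and $X'$ has rational singularities, then so does $X$.*
3. *Let $g$ be a proper birational morphism of integral schemes with $Rg_*\mathcal O_{X'}=\mathcal O_X$. If $X'$ has rational singularities, then so does $X$.*

*Proof.* For (1), pull back a resolution of $X$ and use flat base change. Item (2) is a case of Boutot's theorem [Bo87], which says that rational singularities pass to pure subalgebras; faithfully flat extensions are pure. For (3), compose $g$ with a resolution of $X'$. ∎

**Theorem 2.2** (Hilbert–Burch; [Ei95, Theorem 20.15], [Ma86, Theorem 13.10]). *Let $R$ be a regular ring.*

1. *If $R$ is semilocal and $R/I$ is Cohen–Macaulay of pure codimension $2$, then $I=I_r(M)$ for some $(r+1)\times r$ matrix $M$ with $r\ge 2$.*
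2. *For any $(r+1)\times r$ matrix $M$, the minimal primes of $I_r(M)$ have height at most $2$. If $I_r(M)$ has height $2$, then $R/I_r(M)$ is Cohen–Macaulay and the sequence*
$$
0\to R^r\xrightarrow{\ M\ }R^{r+1}\xrightarrow{\ ((-1)^i\Delta_i(M))\ }I_r(M)\to0
$$
*is exact.*

The semilocal form of (1) holds because projective modules of constant rank over a semilocal ring are free. One can arrange $r\geq 2$ by adding redundant generators.

**Theorem 2.3** ([BV88], [We03, Section 6.1]). *The subscheme $D\subseteq\mathbb M$ defined by the maximal minors is integral of codimension $2$ and has rational singularities. It is smooth outside the locus $D'$ of matrices of rank at most $r-2$, which is irreducible of codimension $6$ in $\mathbb M$.*

**Lemma 2.4** ([Stacks, More on Morphisms, "Étale localization of quasi-finite morphisms"]). *Let $X\to P_1$ be a morphism with finite fiber over a closed point $p_1$. There are an étale neighborhood $(P,p)\to(P_1,p_1)$ and an open subscheme of $X\times_{P_1}P$ that is finite over $P$ and contains the fiber over $p$.*

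## 3. Local equations around an arbitrary pair

Write $H=\mathrm{Hilb}^n(S)$ and $N=\mathrm{Hilb}^{(n,2)}(S)$. Thus $N$ is the closed subscheme of $H\times\mathrm{Hilb}^2(S)$ representing the condition that the first family contains the second. This section is devoted to the following comparison.

**Theorem 3.1.** *For every closed point $z=[Z_1\supseteq Z_2]\in N$, there are an integer $r\ge2$ and smooth morphisms*
$$
N\xleftarrow{\ \alpha\ }Q\xrightarrow{\ \beta\ }\mathfrak W_r
$$
*of relative dimensions $2r(r+1)$ and $2n+2$, respectively, with $z\in\alpha(Q)$. The family of length $2$ subschemes induced by $\alpha$ is isomorphic to $\operatorname{Spec}\mathcal O_Q[t]/(f)$, where $f$ is the polynomial given by $\beta$.*

We treat the two subschemes separately, beginning with $Z_2$. Fix an affine open set $S_0\subseteq S$ containing $Z_1$. By the Chinese remainder theorem, there is $t\in\mathcal O(S_0)$ such that $1,t$ is a basis of $\mathcal O(Z_2)$ and $dt\neq0$ at the points of $Z_2$. Let $S_1\subseteq S_0$ be the open set where $dt\ne0$.

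Let $V\subseteq\mathrm{Hilb}^2(S)$ be the open neighborhood of $[Z_2]$ formed by the subschemes $Z\subseteq S_1$ for which $1,t$ is a basis of $\mathcal O(Z)$. The universal family over $V$ is $\operatorname{Spec}\mathcal O_V[t]/(f)$ for a unique monic quadratic polynomial $f$.

**Lemma 3.2.** *The morphism $V\to\mathbb A^2$ defined by $f$ is smooth.*

*Proof.* An $R$-point of $V$ amounts to a monic quadratic $f\in R[t]$ together with a morphism $\operatorname{Spec}R[t]/(f)\to S_1$ over $\mathbb A^1$. Since $t:S_1\to\mathbb A^1$ is smooth, this morphism extends to any nilpotent thickening of the pair $(R,f)$. This is the infinitesimal criterion for smoothness. ∎

Now we turn to $Z_1$. The universal family $\mathcal Z\subseteq H\times S$ is finite and flat over the smooth scheme $H$, so it is Cohen–Macaulay of pure codimension $2$. Apply Theorem 2.2(1) to the semilocal ring of $H\times S$ at the points of $\{[Z_1]\}\times Z_1$. We obtain an open neighborhood $\Omega\subseteq H\times S_0$ of these points and a matrix $M_0$ of functions on $\Omega$ such that $I_r(M_0)$ defines $\mathcal Z\cap\Omega$.

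We enlarge the parameter space so that the matrix can move freely along $Z_2$. Put $P_1=H\times\mathbb M^2$ and $p_1=([Z_1],0,0)$, and let $A,B$ be the coordinates on $\mathbb M^2$. On the open subset $\Omega_1=\Omega\times\mathbb M^2$ of $P_1\times S$, consider the matrix
$$
M=M_0+A+tB .
$$

**Lemma 3.3.** *There are an étale neighborhood $(P,p)\to(P_1,p_1)$ and an open set $\Omega'\subseteq\Omega_1\times_{P_1}P$ with the following properties.*

1. *The subscheme $\mathcal Z'\subseteq\Omega'$ defined by $I_r(M)$ is closed in $P\times S$, is finite and flat of degree $n$ over $P$, and has fiber $Z_1$ over $p$.*
2. *The morphism $\varphi:P\to H$ induced by $\mathcal Z'$ is smooth.*

*Proof.* The subscheme of $\Omega_1$ defined by $I_r(M)$ has fiber $Z_1$ over $p_1$, so its dimension along this fiber is at most $\dim P_1$. By Theorem 2.2(2), it is Cohen–Macaulay of dimension $\dim P_1$ there. Hence it is flat over $P_1$ along the fiber [Ma86, Theorem 23.1].

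Lemma 2.4 provides $P$ and $\Omega'$ such that $\mathcal Z'$ is finite over $P$, with fiber $Z_1$ over $p$. After shrinking $P$, it is flat of degree $n$. The immersion $\mathcal Z'\to P\times S$ is proper, hence closed. This proves (1).

Let $P_0\subseteq P$ be the subscheme $A=B=0$. Over $P_0$, the family $\mathcal Z'$ is an open subscheme of the pullback of $\mathcal Z$ under the étale projection $P_0\to H$. Both families have degree $n$, so they are equal, and $\varphi|_{P_0}$ is this projection. Therefore $d\varphi$ is surjective at $p$. As $P$ and $H$ are smooth, (2) holds after shrinking $P$. ∎

*Proof of Theorem 3.1.* Consider the open sets
$$
U=\{(q,[Z])\in P\times V:\{q\}\times Z\subseteq\Omega'\},\qquad
U_0=\{(h,[Z])\in H\times V:\{h\}\times Z\subseteq\Omega\}.
$$
The first contains $(p,[Z_2])$. Restrict $M_0$ to the universal subscheme of length $2$ over $U_0$. The result can be written uniquely as $A_0+tB_0$, where $A_0,B_0$ are matrices of functions on $U_0$. Over $U$, the matrix $M$ therefore restricts to $(A+A_0)+t(B+B_0)$. Define
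$$
\psi=(A+A_0,\ B+B_0,\ f):U\longrightarrow\mathbb M^2\times\mathbb A^2 .
$$
This is the composite of the étale map $U\to U_0\times\mathbb M^2$, the translation by $(A_0,B_0)$, and the smooth map $U_0\times\mathbb M^2\to\mathbb M^2\times\mathbb A^2$ given by Lemma 3.2. Thus $\psi$ is smooth.

For a point of $U$ with values in any scheme, the family of length $2$ lies in $\mathcal Z'$ exactly when $I_r(M)$ restricts to zero on it. Hence we have an equality of schemes
$$
Q:=U\cap(\varphi\times\mathrm{id})^{-1}(N)=\psi^{-1}(\mathfrak W_r).
$$
Let $\alpha$ and $\beta$ be the restrictions of $\varphi\times\mathrm{id}$ and $\psi$ to $Q$. They are base changes of smooth morphisms, and $\alpha(p,[Z_2])=z$. Their relative dimensions follow from $\dim P=2n+2r(r+1)$ and $\dim V=4$. The last assertion holds by construction. ∎

## 4. A variety of matrix pencils

In this section we prove Theorem 1.2. We first order the roots of $f$. Let $T=\mathbb M^2\times\mathbb A^1$, with coordinates $(A,B,s)$, and define polynomials
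$$
\delta_i=\frac{\Delta_i(A+sB)-\Delta_i(A)}{s}\in\Bbbk[T],\qquad i=1,\dots,r+1.
$$
Let $\mathfrak X\subseteq T$ be the subscheme defined by all the $\Delta_i(A)$ and $\delta_i$. The morphism
$$
\nu:\mathbb A^1\times T\to\mathbb M^2\times\mathbb A^2,\qquad (a,A,B,s)\mapsto\big(A-aB,\ B,\ (t-a)(t-a-s)\big)
$$
amounts to choosing a root $a$ of $f$, so it is finite and flat of degree $2$. With $u=t-a$, the remainder of $\Delta_i(A+uB)$ modulo $u(u-s)$ is $\Delta_i(A)+u\delta_i$. Therefore, as schemes,
$$
\nu^{-1}(\mathfrak W)=\mathbb A^1\times\mathfrak X. \tag{4.1}
$$

The main step is the following.

**Theorem 4.1.** *The scheme $\mathfrak X$ is integral of codimension $4$ in $T$ and has rational singularities.*

### 4.1. A partial resolution

Let
$$
Y=\{(A,B,s,[v]): Av=0\}\subseteq T\times\mathbb P^{r-1},
$$
and let $L\subseteq\mathcal O_Y^r$ be the pullback of the tautological line bundle $\mathcal O(-1)$. The scheme $Y$ is a vector bundle over $\mathbb P^{r-1}$. It is smooth and irreducible, of codimension $r+1$ in $T\times\mathbb P^{r-1}$.

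**Lemma 4.2.** *We have $H^0(Y,\mathcal O_Y)=\Bbbk[T]/I_r(A)$, and $H^i(Y,\mathcal O_Y)=H^i(Y,L)=0$ for $i>0$.*

*Proof.* The equation $Av=0$ is a regular section of $\mathcal O(1)^{r+1}$. So $\mathcal O_Y$ has a Koszul resolution whose $j$-th term is a sum of copies of $\mathcal O(-j)$. Since $T$ is affine,
$$
H^q(T\times\mathbb P^{r-1},\mathcal O(d))=0\qquad\text{whenever } q>0 \text{ and } d\ge-q .
$$
In particular, $H^{i+j}(\mathcal O(m-j))=0$ for $i>0$, $j\ge0$ and $m\in\{0,-1\}$. This gives the two vanishing statements.

We also have $H^j(\mathcal O(-j))=0$ for $j>0$, so $\Bbbk[T]\to H^0(Y,\mathcal O_Y)$ is surjective. As $Y$ is reduced, the kernel consists of the functions vanishing on its image $D\times\mathbb M\times\mathbb A^1$. By Theorem 2.3, this ideal is $I_r(A)$. ∎

Let $\widetilde{\mathfrak X}=\mathfrak X\times_TY$. The minors $\Delta_i(A)$ vanish on $Y$, so the ideal sheaf $\mathcal J\subseteq\mathcal O_Y$ of $\widetilde{\mathfrak X}$ is generated by $\delta_1,\dots,\delta_{r+1}$.

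**Lemma 4.3.** *The scheme $\widetilde{\mathfrak X}$ is integral of codimension $2$ in $Y$ and has rational singularities. Moreover, there are a vector bundle $F$ on $Y$ and exact sequences*
$$
0\to L\to\mathcal O_Y^r\oplus L\to F\to0, \tag{4.2}
$$
$$
0\to F\to\mathcal O_Y^{r+1}\xrightarrow{\ ((-1)^i\delta_i)\ }\mathcal J\to0. \tag{4.3}
$$

*Proof.* Define $F$ as the cokernel of the subbundle inclusion $L\to\mathcal O_Y^r\oplus L$, $v\mapsto(v,-sv)$. The map
$$
\mathcal O_Y^r\oplus L\to\mathcal O_Y^{r+1},\qquad (x,w)\mapsto(A+sB)x+Bw
$$
sends $(v,-sv)$ to $Av=0$, so it induces a map $F\to\mathcal O_Y^{r+1}$.

We work on the chart of $Y$ where $v=(1,v_2,\dots,v_r)$; the other standard charts are symmetric. Let $e_1,\dots,e_r$ be the standard basis of $\Bbbk^r$. The classes of $(0,v),(e_2,0),\dots,(e_r,0)$ form a basis of $F$, in which $F\to\mathcal O_Y^{r+1}$ has matrix
$$
C=\big(\,Bv\ \big|\ (A+sB)e_2\ \big|\ \cdots\ \big|\ (A+sB)e_r\,\big).
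$$
We make two observations about $C$.

First, *its maximal minors are the $\delta_i$.* Indeed, the matrix $(v\,|\,e_2\,|\cdots|\,e_r)$ has determinant $1$, and $(A+sB)v=sBv$. Hence on the chart
$$
s\,\delta_i=\Delta_i(A+sB)=s\,\Delta_i(C),
$$
and $s$ is a nonzerodivisor on $Y$.

Second, *its entries are independent coordinates.* The equation $Av=0$ just determines $Ae_1$. So the chart is an affine space with coordinates $s$, the $v_j$, and the entries of $Bv$, $Be_j$ and $Ae_j$, for $2\le j\le r$. Replacing each $Ae_j$ by $(A+sB)e_j$ is an invertible change of coordinates.

It follows that, on each chart, $\widetilde{\mathfrak X}$ is the product of $D$ with an affine space, and (4.3) is the Hilbert–Burch sequence of the generic matrix $C$. The charts all contain the points with $A=B=0$ and $v=(1,\dots,1)$, so $\widetilde{\mathfrak X}$ is irreducible. The lemma now follows from Theorems 2.2(2) and 2.3. ∎

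*Proof of Theorem 4.1.* By Lemma 4.2 and (4.2), we have $H^i(Y,F)=0$ for $i>0$. Then (4.3) shows that $H^i(Y,\mathcal J)=0$ for $i>0$, and that $H^0(Y,\mathcal J)$ is the ideal of $H^0(Y,\mathcal O_Y)$ generated by the $\delta_i$. From the sequence $0\to\mathcal J\to\mathcal O_Y\to\mathcal O_{\widetilde{\mathfrak X}}\to0$ we obtain
$$
H^0(\widetilde{\mathfrak X},\mathcal O)=\frac{\Bbbk[T]}{I_r(A)+(\delta_1,\dots,\delta_{r+1})}=\Bbbk[\mathfrak X],
\qquad H^i(\widetilde{\mathfrak X},\mathcal O)=0\quad(i>0).
$$
Since $\mathfrak X$ is affine, the projective morphism $g:\widetilde{\mathfrak X}\to\mathfrak X$ satisfies $Rg_*\mathcal O_{\widetilde{\mathfrak X}}=\mathcal O_{\mathfrak X}$. In particular, $\mathfrak X$ is integral, because $\widetilde{\mathfrak X}$ is.

Over the open set where $\operatorname{rank}A=r-1$, the morphism $g$ is an isomorphism, with inverse given by $\ker A$. This open set is nonempty, as one sees by taking $B=0$. Thus $g$ is birational, and $\dim\mathfrak X=\dim Y-2=\dim T-4$. Lemma 2.1(3) completes the proof. ∎

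### 4.2. The singular locus

*Proof of Theorem 1.2.* By (4.1), the morphism $\mathbb A^1\times\mathfrak X\to\mathfrak W$ is finite, flat and surjective. Theorem 4.1 and Lemma 2.1 show that $\mathfrak W$ is integral of codimension $4$ in $\mathbb M^2\times\mathbb A^2$ and has rational singularities. It remains to prove that $\operatorname{Sing}\mathfrak W$ has codimension at least $8$ in $\mathbb M^2\times\mathbb A^2$.

An $R$-point of $\mathfrak W$ amounts to a monic quadratic $f\in R[t]$ and a morphism $\operatorname{Spec}R[t]/(f)\to D$. By the infinitesimal criterion, $\mathfrak W$ is smooth on the open set where this morphism lands in the smooth scheme $D\setminus D'$. So at a singular point, $A+aB\in D'$ for some root $a$ of $f$. Distinguishing simple and double roots, we find
$$
\operatorname{Sing}\mathfrak W\subseteq\nu(\mathbb A^1\times\Sigma_1)\cup\nu(\mathbb A^1\times\Sigma_0),
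$$
where
$$
\Sigma_1=\{s\ne0,\ A\in D',\ A+sB\in D\},\qquad\Sigma_0=\{s=0,\ A\in D'\}.
$$
The set $\Sigma_1$ has codimension $6+2=8$ in $T$. The set $\nu(\mathbb A^1\times\Sigma_0)$ is closed and irreducible of codimension $7$, so it suffices to find one smooth point of $\mathfrak W$ on it.

Take the point $w$ where $f=t^2$ and $A+tB$ is $\operatorname{diag}(t,t,1,\dots,1)$ with a zero row added. Over $\Bbbk[\epsilon]/(\epsilon^2)$, replace the zero row by $\epsilon(c_1,c_2,0,\dots,0)$, and replace $f$ by $t^2+\epsilon(c_3t+c_4)$. Modulo the new $f$, the maximal minors are
$$
\pm\epsilon c_1t,\qquad\pm\epsilon c_2t,\qquad0,\ \dots,\ 0,\qquad-\epsilon(c_3t+c_4).
$$
They vanish only if $c_1=c_2=c_3=c_4=0$. Hence the tangent space of $\mathfrak W$ at $w$ has codimension at least $4$, and $w$ is a smooth point. ∎

## 5. Proof of the main theorem

*Proof of Theorem 1.1.* For each closed point of $N$, take $\alpha$ and $\beta$ as in Theorem 3.1. The open sets $\alpha(Q)$ cover $N$.

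By Theorem 1.2 and Lemma 2.1(1), the scheme $Q$ has rational singularities. By Lemma 2.1(2), so does $\alpha(Q)$. Thus $N$ has rational singularities, and it is therefore normal and Cohen–Macaulay. It has pure dimension
$$
\big(2r(r+1)-2\big)+(2n+2)-2r(r+1)=2n .
$$
Since $\alpha$ and $\beta$ are smooth, we have $\alpha^{-1}(\operatorname{Sing}N)=\operatorname{Sing}Q=\beta^{-1}(\operatorname{Sing}\mathfrak W)$. Hence $\operatorname{Sing}N$ has codimension at least $4$.

It remains to prove irreducibility. Let $N^\circ\subseteq N$ be the open set where $Z_2$ is reduced. The locus where $f$ has distinct roots is dense in $\mathfrak W$, because $\mathfrak W$ is irreducible and contains $(0,0,f)$ for every $f$. Its preimage under the open map $\beta$ is $\alpha^{-1}(N^\circ)$, which is therefore dense in $Q$. So $N^\circ$ is dense in $N$.

The projection $N^\circ\to H$ has finite fibers, and $H$ is irreducible of dimension $2n$. It follows that every irreducible component of $N$ dominates $H$, and so meets the open set $\mathcal U\subseteq N$ where $Z_1$ is reduced. The set $\mathcal U$ is irreducible, being the image of the space of $n$-tuples of distinct points of $S$ under
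$$
(x_1,\dots,x_n)\mapsto\big[\{x_1,\dots,x_n\}\supseteq\{x_1,x_2\}\big].
$$
Thus every component of $N$ equals $\overline{\mathcal U}$. ∎

**Remark 5.1.** Hilbert schemes commute with extension of the base field, and the conclusions of Theorem 1.1 descend from $\overline\Bbbk$ to $\Bbbk$. So the theorem holds over every field of characteristic $0$, with "connected" understood geometrically, as it is in the reduction to $\overline\Bbbk$ in [RS24]. This reading is necessary for irreducibility. The proofs of the other conclusions do not use connectedness.

## 6. Conclusions and an open problem

The double cover of Section 4 is itself a local model of a nested Hilbert scheme, so the proof gives a little more.

**Corollary 6.1.** *The nested Hilbert scheme $\mathrm{Hilb}^{(n,2,1)}(S)$ has rational singularities.*

*Proof.* This scheme is the universal subscheme of length $2$ over $N$. By Theorem 3.1 and (4.1), its pullback to $Q$ is
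$$
\operatorname{Spec}\mathcal O_Q[t]/(f)=Q\times_{\mathfrak W}(\mathbb A^1\times\mathfrak X),
$$
which is smooth over $\mathfrak X$. Apply Theorem 4.1 and Lemma 2.1. ∎

We have not addressed the further results of [RS24], such as the degree and the squarefree Gröbner degeneration of the variety of matrices considered there. They are not needed for Theorem 1.1.

The construction of Section 3 relies on the fact that a subscheme of length $2$ embeds in a line. This suggests the following problem.

**Question 6.2.** For $m\ge3$, does $\mathrm{Hilb}^{(n,m)}(S)$ have rational singularities at every pair whose smaller subscheme is curvilinear?
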